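\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoreme}{Théorème}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bbb}{\mathfrak b}
\newcommand{\ccc}{\mathfrak c}
\newcommand{\ddd}{\mathfrak d}
\newcommand{\fff}{\mathfrak f}
\newcommand{\mmm}{\mathfrak m}
\newcommand{\nnn}{\mathfrak n}
\newcommand{\ppp}{\mathfrak p}
\newcommand{\A}{\mathscr A}
\newcommand{\I}{\mathscr I}
\newcommand{\PPP}{\mathscr P}
\newcommand{\Nr}{\operatorname{N}}
\newcommand{\card}{\operatorname{Card}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\bigO}{\operatorname{O}}
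\newcommand{\eps}{\varepsilon}

\title[The Duffin--Schaeffer conjecture over function fields]
{Non-Archimedean metric approximation\\ and the Duffin--Schaeffer conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Duffin--Schaeffer conjecture in the fields of formal Laurent
series over finite fields. More generally, for every global function field
and every finite set of places, we give an almost sure asymptotic formula,
with error exponent $\frac12+\eps$, for the number of approximating reduced
fractions. The approximating balls may depend arbitrarily on the denominator
and on the place. The proof combines the Riemann--Roch theorem with a weighted
inequality for pairs of ideals having a small common multiple.

\vskip 0.5\baselineskip
\noindent{\sc Résumé.} {\bf Approximation métrique non archimédienne et
conjecture de Duffin--Schaeffer.} Nous démontrons la conjecture de
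Duffin--Schaeffer sur tout corps global de caractéristique positive, avec une
formule asymptotique presque sûre pour le nombre de solutions, dont le terme
d'erreur est d'exposant $\frac12+\eps$.
\end{abstract}

\maketitle

\selectlanguage{french}
\section*{Version française abrégée}

Fixons un corps de fonctions $K$ de genre $g$ et de corps des constantes
$\FF_q$, ainsi qu'un ensemble fini non vide $S$ de places de $K$. Désignons
par $R$ l'anneau des $S$-entiers, par $\Nr$ et $\varphi$ la norme et la
fonction d'Euler de ses idéaux, et par $\den x$ l'idéal dénominateur de
$x\in K$. Une \emph{boîte} de $K_S=\prod_{v\in S}K_v$ est un produit $B$ de
boules centrées en $0$, et $|B|$ est le produit de leurs rayons. Choisissons
librement, pour chaque idéal non nul $\aaa$, une boîte $B_\aaa$ (ou l'ensemble
vide), et posons $\Psi(X)=q^{1-g}\sum_{\Nr\aaa\le X}\varphi(\aaa)\,|B_\aaa|$.

\begin{theoreme}
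Si $\Psi$ n'est pas bornée, alors pour presque tout $z\in K_S$ et tout
$\eps>0$, lorsque $X\to+\infty$,
$$
\card\{x\in K\;:\;\Nr(\den x)\le X,\ z-x\in B_{\den x}\}
=\Psi(X)+\bigO\big(\Psi(X)^{\frac12+\eps}\big)\;.
$$
Si $\Psi$ est bornée, ce cardinal reste borné pour presque tout $z$.
\end{theoreme}

Le cas $R=\FF_q[t]$ résout la conjecture de Duffin--Schaeffer dans
$\FF_q((t^{-1}))$. Nous en tirons aussi l'analogue de la conjecture de Catlin
et un énoncé pour les mesures de Hausdorff.

La preuve est un calcul de variance. Le théorème de Riemann--Roch montre que
deux dénominateurs $\aaa$ et $\bbb$ sont presque indépendants, sauf si leur
plus petit commun multiple est petit ou s'ils diffèrent en beaucoup de petits
idéaux premiers. Une seule inégalité pondérée (théorème \ref{theo:ideals})
contrôle ces deux phénomènes. Elle s'obtient par la récurrence sur les idéaux
premiers de Green--Walker et de Hauke--Vazquez Saez--Walker.

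\selectlanguage{english}
\section{Approximation by reduced fractions in non-Archimedean local fields}
\label{sec:results}

Duffin and Schaeffer \cite{DS} conjectured in 1941 that, for every function
$\psi$ from the positive integers to $[0,+\infty[\,$, almost every real number
$z$ has infinitely many approximations $|z-\frac ab|<\frac{\psi(b)}b$ by
reduced fractions as soon as
$$
\sum_{b\ge1}\frac{\varphi(b)\,\psi(b)}{b}=+\infty\;.
$$
No monotonicity is assumed on $\psi$. This was proved by Koukoulopoulos and
Maynard \cite{KM}. An asymptotic formula for the number of solutions was then
obtained in \cite{ABH}, and its error exponent was brought down to
$\frac12+\eps$ in \cite{KMY} (see also \cite{HVW,Vaz}, and \cite{KL} for the
$p$-adic numbers).

In positive characteristic, the metric theory goes back to de Mathan
\cite{dM}. Inoue and Nakada \cite{IN} proved the zero-one law, and the
analogue of the original theorem of Duffin and Schaeffer, which requires an
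additional hypothesis on $\psi$. The conjecture itself is studied by Li
\cite{Li}, who gives equivalent forms of it. To our knowledge it has remained
open. We prove it here, in a quantitative form and over all global function
fields.

\medskip
We start with the classical case. Let $\FF_q$ be a finite field, and endow
$\FF_q((t^{-1}))$ with its Haar measure and the absolute value such that
$|Q|=q^{\deg Q}$ for $Q\in\FF_q[t]$. Let $\varphi(Q)$ be the number of
invertible classes modulo $Q$.

\begin{theorem}\label{theo:DS}
Let $\psi$ be any function from the monic polynomials of $\FF_q[t]$ to
$[0,+\infty[\,$. The set of $z\in\FF_q((t^{-1}))$ for which
$$
\Big|z-\frac AQ\Big|<\frac{\psi(Q)}{|Q|}
$$
has infinitely many solutions in coprime polynomials $A,Q$, with $Q$ monic, has
full measure if $\sum_Q\varphi(Q)\psi(Q)/|Q|$ diverges, and measure zero
otherwise.
\end{theorem}

Now let $K$ be a function field in one variable, of genus $g$, with field of
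constants $\FF_q$ (see \cite{Ros} for background). For a place $v$ with
residue field of order $q_v$, let $K_v$ be the completion and
$|\cdot|_v=q_v^{-v(\cdot)}$. Fix a finite nonempty set $S$ of places. The ring
$R$ of $S$-integers is a Dedekind ring, and a cocompact lattice in
$K_S=\prod_{v\in S}K_v$. Let $\I$ be the set of nonzero ideals of $R$. For
$\aaa\in\I$, put $\Nr\aaa=\card(R/\aaa)$ and
$\varphi(\aaa)=\card(R/\aaa)^\times$, with $\varphi(R)=1$. The
\emph{denominator} of $x\in K$ is the ideal $\den x=\{r\in R:rx\in R\}$.
Exactly $\varphi(\aaa)$ classes in $K/R$ have denominator $\aaa$, namely the
generators of the $R$-module $\aaa^{-1}/R$.

A \emph{box} is a subgroup
$B=\{z\in K_S:|z_v|_v\le r_v\text{ for all }v\in S\}$, where
$r_v\in q_v^{\,\ZZ}$. We put $|B|=\prod_{v\in S}r_v$, and $|\emptyset|=0$. For
every $\aaa\in\I$, choose $B_\aaa$ to be a box or the empty set, and define
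\begin{align*}
\Psi(X)&=q^{1-g}\sum_{\Nr\aaa\le X}\varphi(\aaa)\,|B_\aaa|\;,\\
\mathscr N(z,X)&=\card\{x\in K\;:\;\Nr(\den x)\le X,\ z-x\in B_{\den x}\}\;.
\end{align*}
Our main result imposes no restriction on the sizes or the shapes of the boxes.

\begin{theorem}\label{theo:count}
If $\Psi$ is bounded, then so is $\mathscr N(z,\cdot)$ for almost every
$z\in K_S$. Otherwise, for almost every $z\in K_S$ and every $\eps>0$, as
$X\to+\infty$,
$$
\mathscr N(z,X)=\Psi(X)+\bigO_{z,\eps}\big(\Psi(X)^{\frac12+\eps}\big)\;.
$$
\end{theorem}

Allowing several places also covers approximation at a finite place. For
instance, take $K=\FF_q(t)$ and $S=\{\pi,\infty\}$ with $\pi$ an irreducible
polynomial, and let the box attached to a monic $Q$ prime to $\pi$ have radius
$r(Q)\le1$ at $\pi$ and radius $1$ at $\infty$. If $\sum\varphi(Q)r(Q)$
diverges, then for almost every $\pi$-adic integer $z$, the number of reduced
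fractions $A/Q$ with $\pi\nmid Q$, $|A|\le|Q|\le X$ and $|z-A/Q|_\pi\le r(Q)$
is equivalent to $q\sum_{|Q|\le X}\varphi(Q)r(Q)$, the sum being over monic
$Q$ prime to $\pi$.

\medskip
In the last two statements, $S=\{v\}$ and $\Delta:\I\to[0,+\infty[$ is any
function. The first one concerns fractions that need not be reduced. It is the
analogue of Catlin's conjecture, which was proved for real numbers in
\cite{KM}.

\begin{theorem}\label{theo:catlin}
Let $W'(\Delta)$ be the set of $z\in K_v$ such that, for infinitely many
$\aaa\in\I$, some $x\in\aaa^{-1}$ satisfies $|z-x|_v\le\Delta(\aaa)$. Then
$W'(\Delta)$ has full measure if
$$
\sum_{\aaa\in\I}\varphi(\aaa)\sup_{\bbb\in\I,\ \bbb\subset\aaa}\Delta(\bbb)=+\infty\;,
$$
and measure zero otherwise.
\end{theorem}

The second one gives the size of the set $W(\Delta)$ of $z\in K_v$ such that
$|z-x|_v\le\Delta(\den x)$ for infinitely many $x\in K$, when this set is
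negligible.

\begin{theorem}\label{theo:hausdorff}
Assume that $\Delta(\aaa)\to0$ as $\Nr\aaa\to+\infty$, and let $0<s<1$. The
$s$-dimensional Hausdorff measure of $W(\Delta)$ is infinite if
$\sum_{\aaa}\varphi(\aaa)\Delta(\aaa)^s$ diverges, and zero otherwise.
\end{theorem}

\section{Pairs of ideals with a small common multiple}\label{sec:ideals}

This section contains the combinatorial tool behind the results above. Its
proof follows the method introduced by Green and Walker \cite{GW} and applied
to the real Duffin--Schaeffer problem by Hauke, Vazquez Saez and Walker
\cite{HVW}. The induction on primes and the concentration lemma below are
theirs. Our version carries a multiplicative weight through the induction.
This weight replaces the usual conditions on the anatomy of the denominators,
and it lets us conclude by H\"older's inequality.

Fix $\theta\in\,]\frac12,1[$ and $\delta\in\,]0,1[\,$. In this section,
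implicit constants depend only on $K$, $\theta$ and $\delta$. The letter $\ppp$
denotes a nonzero prime ideal of $R$, and $\nu_\ppp$ its valuation. Since $K$
has $\bigO(q^n)$ effective divisors of degree $n$, we have
\begin{equation}\label{eq:ideals}
\card\{\aaa\in\I:\Nr\aaa\le X\}\ll X\qquad(X>0)\;.
\end{equation}
In particular $\sum_\ppp\Nr\ppp^{-1-\eta}$ converges for every $\eta>0$. For
$\aaa,\bbb,\ccc\in\I$, put
$$
G(\ccc)=\prod_{\ppp\mid\ccc}(1+4\Nr\ppp^{-\delta})\;,\qquad
G(\aaa,\bbb)=\prod_{\ppp\,:\,\nu_\ppp(\aaa)\ne\nu_\ppp(\bbb)}(1+4\Nr\ppp^{-\delta})\;.
$$

Let $\Delta,\Delta':\I\to[0,+\infty[$ be finitely supported. Put
$\mu(\aaa)=\varphi(\aaa)\Delta(\aaa)$ and
$\mu'(\bbb)=\varphi(\bbb)\Delta'(\bbb)$, and let $M$ and $M'$ be the total
masses of $\mu$ and $\mu'$. A pair $(\aaa,\bbb)$ is \emph{linked} if
$\Delta(\aaa)\Delta'(\bbb)>0$ and
$$
\max\{\Delta(\aaa),\Delta'(\bbb)\}\,\Nr(\aaa\cap\bbb)\le1\;.
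$$
Define
$$
E(\Delta,\Delta')=\sum_{(\aaa,\bbb)\ \text{linked}}
\mu(\aaa)\,\mu'(\bbb)\,G(\aaa,\bbb)\;.
$$

\begin{theorem}\label{theo:ideals}
We have $E(\Delta,\Delta')\ll(MM')^\theta$.
\end{theorem}

We may assume that $MM'>0$. Since $2\theta\ge1$, all nonnegative families
$(u_i)$ and $(u'_i)$ satisfy
\begin{equation}\label{eq:CS}
\sum_i(u_iu'_i)^\theta\le\Big(\sum_i(u_iu'_i)^{1/2}\Big)^{2\theta}
\le\Big(\sum_iu_i\sum_iu'_i\Big)^\theta\;.
\end{equation}

We first treat the pairs that are close to a fixed ideal $\nnn\in\I$. Say that
$(\aaa,\bbb)$ is \emph{centred at} $\nnn$ if
$|\nu_\ppp(\aaa)-\nu_\ppp(\nnn)|+|\nu_\ppp(\bbb)-\nu_\ppp(\nnn)|\le1$ for
every $\ppp$.

\begin{lemma}\label{lem:centred}
There exists $C_0=C_0(K,\theta,\delta)\geq 1$ such that, for every $\nnn$, the
pairs centred at $\nnn$ contribute at most $C_0(MM')^\theta$ to
$E(\Delta,\Delta')$.
\end{lemma}

\begin{proof}
Only ideals of the form $\aaa=\nnn\,\aaa_+\aaa_-^{-1}$ occur, where $\aaa_+$
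and $\aaa_-$ are coprime and squarefree, and $\aaa_-\mid\nnn$. They determine
and are determined by $\aaa$. For such an ideal with $\Delta(\aaa)>0$, define
the integers
$$
k(\aaa)=\lfloor\log_2\Nr\aaa_+\rfloor\;,\qquad
s(\aaa)=\big\lceil\log_2\big(\Delta(\aaa)\,\Nr\nnn\,(\Nr\aaa_+)^2\big)\big\rceil\;.
$$
Let $V_{k,s}$ be the set of these ideals with given values of $k$ and $s$.
Define $V'_{k',s'}$ in the same way from $\Delta'$.

Let $r=1/(1-\theta)$. We claim that
\begin{equation}\label{eq:block}
\sum_{\aaa\in V_{k,s}}\mu(\aaa)\,G(\aaa_+\aaa_-)^r\ll2^s\;.
\end{equation}
Every prime factor of $\nnn$ divides $\aaa$ or $\aaa_-$. Hence
$\frac{\varphi(\aaa)}{\Nr\aaa}\le
\frac{\varphi(\nnn)}{\Nr\nnn}\frac{\Nr\aaa_-}{\varphi(\aaa_-)}$, and for
$\aaa\in V_{k,s}$,
$$
\mu(\aaa)=\frac{\varphi(\aaa)}{\Nr\aaa}\;
\frac{\Delta(\aaa)\Nr\nnn\,\Nr\aaa_+}{\Nr\aaa_-}
\le\frac{2^s}{\Nr\aaa_+}\;\frac{\varphi(\nnn)}{\Nr\nnn\;\varphi(\aaa_-)}\;.
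$$
Let $H$ be the multiplicative function supported on squarefree ideals with
$H(\ppp)=G(\ppp)^r-1$. Then $0\le H(\ppp)\ll\Nr\ppp^{-\delta}$, so that
$\sum_\ddd H(\ddd)/\Nr\ddd\ll1$. The sum over $\aaa_-$ is controlled by
$$
\frac{\varphi(\nnn)}{\Nr\nnn}\sum_{\substack{\ddd\mid\nnn\\ \text{squarefree}}}
\frac{G(\ddd)^r}{\varphi(\ddd)}
=\prod_{\ppp\mid\nnn}\Big(1+\frac{H(\ppp)}{\Nr\ppp}\Big)\ll1\;.
$$
Since $G(\ccc)^r=\sum_{\ddd\mid\ccc}H(\ddd)$, by \eqref{eq:ideals} the sum
over $\aaa_+$ is controlled by
$$
\sum_{2^k\le\Nr\ccc<2^{k+1}}\frac{G(\ccc)^r}{\Nr\ccc}
\ll2^{-k}\sum_\ddd H(\ddd)\,\frac{2^{k+1}}{\Nr\ddd}\ll1\;.
$$
This proves \eqref{eq:block}. H\"older's inequality now gives
\begin{equation}\label{eq:holder}
\sum_{\aaa\in V_{k,s}}\mu(\aaa)\,G(\aaa_+\aaa_-)
\ll2^{(1-\theta)s}\,\mu(V_{k,s})^\theta\;,
\end{equation}
and similarly for $V'_{k',s'}$.

Let $(\aaa,\bbb)\in V_{k,s}\times V'_{k',s'}$ be linked and centred at $\nnn$.
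The four ideals $\aaa_\pm,\bbb_\pm$ are pairwise coprime. Therefore
$G(\aaa,\bbb)=G(\aaa_+\aaa_-)\,G(\bbb_+\bbb_-)$ and
$\aaa\cap\bbb=\nnn\,\aaa_+\bbb_+$. As the pair is linked,
$$
2^{s-1}<\Delta(\aaa)\Nr\nnn\,(\Nr\aaa_+)^2\le\frac{\Nr\aaa_+}{\Nr\bbb_+}<2^{k+1-k'}\;.
$$
Thus $s\le k-k'+1$, and symmetrically $s'\le k'-k+1$. So there are integers
$0\le j\le n$ with $s'=2-s-n$ and $k'=k-s+1-j$. For fixed $(n,j)$, the map
$(k,s)\mapsto(k',s')$ is injective. By \eqref{eq:holder} and \eqref{eq:CS},
the contribution to be estimated is
$$
\ll\sum_{n\ge0}2^{-(1-\theta)n}\sum_{j=0}^n\sum_{k,s}
\big(\mu(V_{k,s})\,\mu'(V'_{k',s'})\big)^\theta
\le(MM')^\theta\sum_{n\ge0}(n+1)2^{-(1-\theta)n}\;.\qedhere
$$
\end{proof}

We next explain how to remove a prime. For a finite set $\PPP$ of primes, let
$C(\PPP)\in[0,+\infty]$ be the least constant such that
$E(\Delta,\Delta')\le C(\PPP)(MM')^\theta$ whenever $\Delta$ and $\Delta'$ are
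supported on products of primes in $\PPP$. We have $C(\emptyset)\le1$, because
the pair $(R,R)$ is linked only if $\Delta(R),\Delta'(R)\le1$.

Consider such $\Delta,\Delta'$, a prime $\ppp\in\PPP$, and $P=\Nr\ppp$. For
$i,j\in\NN$, let $\alpha_iM$ be the $\mu$-mass of $\{\nu_\ppp=i\}$, and let
$\beta_jM'$ be the $\mu'$-mass of $\{\nu_\ppp=j\}$. Let $E_{ij}$ be the
contribution to $E(\Delta,\Delta')$ of the pairs with $\nu_\ppp(\aaa)=i$ and
$\nu_\ppp(\bbb)=j$. Put
$$
\gamma_0=1\;,\qquad\gamma_n=5P^{-(1-\theta)|n|}\quad(n\in\ZZ-\{0\})\;.
$$

\begin{lemma}\label{lem:remove}
If $C(\PPP-\{\ppp\})\le C<+\infty$, then
$E_{ij}\le C\,\gamma_{i-j}\,(\alpha_i\beta_j)^\theta(MM')^\theta$.
\end{lemma}

\begin{proof}
Let $l=\max\{i,j\}$. For $\ccc$ prime to $\ppp$, put
$\Delta_1(\ccc)=P^l\Delta(\ppp^i\ccc)$ and
$\Delta'_1(\ccc)=P^l\Delta'(\ppp^j\ccc)$, and extend these functions by zero.
For $\ccc,\ddd$ prime to $\ppp$, the pair $(\ppp^i\ccc,\ppp^j\ddd)$ is linked
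for $(\Delta,\Delta')$ if and only if $(\ccc,\ddd)$ is linked for
$(\Delta_1,\Delta_1')$. Let
$\rho=\varphi(\ppp^i)\varphi(\ppp^j)P^{-2l}\le P^{-|i-j|}$. The product of the
total masses attached to $\Delta_1$ and $\Delta'_1$ is
$\rho^{-1}\alpha_i\beta_jMM'$. Moreover
$$
E_{ij}=G(\ppp^i,\ppp^j)\,\rho\,E(\Delta_1,\Delta'_1)
\le G(\ppp^i,\ppp^j)\,C\,\rho^{1-\theta}(\alpha_i\beta_jMM')^\theta\;.
$$
Finally, $G(\ppp^i,\ppp^j)$ equals $1$ if $i=j$, and is at most $5$ otherwise.
\end{proof}

When $P$ is large, these inequalities can be close to sharp only if most of
the mass sits near one point of the diagonal.

\begin{lemma}\label{lem:concentration}
Let $(\alpha_i)$ and $(\beta_j)$ be finitely supported probability vectors on
$\NN$. Let $(\pi_{ij})$ be a probability vector on $\NN^2$ with
$\pi_{ij}\le\gamma_{i-j}(\alpha_i\beta_j)^\theta$ for all $i,j$. If $P$ is
large enough in terms of $\theta$, there exists $k\in\NN$ such that
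$$
\sum_{|i-k|+|j-k|\ge2}\pi_{ij}\ll P^{-2\theta}+P^{-(2-\theta)}\;.
$$
\end{lemma}

\begin{proof}
Let $\xi=P^{-(1-\theta)}$, which we assume to be at most $\frac1{40}$. Then
$\sum_{n\ne0}\gamma_n\le20\xi$ and $\sum_{|n|\ge2}\gamma_n\le20\xi^2$. By
\eqref{eq:CS} applied on each line $i-j=n$, the mass of $\pi$ off the diagonal
is at most $20\xi$. Choose $k$ maximising $\alpha_k\beta_k$. Then
$$
1-20\xi\le\sum_i(\alpha_i\beta_i)^\theta
\le(\alpha_k\beta_k)^{\theta-\frac12}\sum_i(\alpha_i\beta_i)^{\frac12}
\le(\alpha_k\beta_k)^{\theta-\frac12}\;.
$$
Hence $\sigma=\max\{1-\alpha_k,1-\beta_k\}$ tends to $0$ as $P\to+\infty$,
uniformly in the data. We have the following three bounds.
\begin{itemize}
\item $\pi_{kk}\le(1-\sigma)^\theta\le1-\sigma/2$.
\item The pairs with exactly one index equal to $k$ have mass at most
$40\xi\sigma^\theta$. Those for which moreover $|i-j|\ge2$ have mass at most
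$40\xi^2\sigma^\theta$.
\item By \eqref{eq:CS}, the pairs with $i\ne k$ and $j\ne k$ have mass at most
$\sigma^{2\theta}\sum_n\gamma_n\le2\sigma^{2\theta}$.
\end{itemize}
The total mass is $1$, so $\sigma/2\le40\xi\sigma^\theta+2\sigma^{2\theta}$.
For large $P$ we have $2\sigma^{2\theta}\le\sigma/4$, and therefore
$\sigma\le(160\,\xi)^{1/(1-\theta)}\ll P^{-1}$. The sum in the statement is at
most $40\xi^2\sigma^\theta+2\sigma^{2\theta}$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ideals}]
Both $2\theta$ and $2-\theta$ exceed $1$. We may thus choose
$P_0=P_0(K,\theta)$ such that Lemma \ref{lem:concentration} applies when
$P>P_0$, and such that its bounds, summed over all primes of norm larger than
$P_0$, total at most $\frac12$.

Let us prove by induction on $\card\PPP$ that $C(\PPP)\le2C_0$ when all the
primes in $\PPP$ have norm larger than $P_0$. This holds for
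$\PPP=\emptyset$. Suppose that it holds for the proper subsets of $\PPP$, and
that $E=E(\Delta,\Delta')>2C_0(MM')^\theta$ for some $\Delta,\Delta'$
supported on products of primes in $\PPP$. For every $\ppp\in\PPP$, Lemma
\ref{lem:remove} shows that $\pi_{ij}=E_{ij}/E$ satisfies the hypothesis of
Lemma \ref{lem:concentration}. Let $k_\ppp$ be the resulting integer, and let
$\nnn=\prod_{\ppp\in\PPP}\ppp^{k_\ppp}$. By the choice of $P_0$, the pairs not
centred at $\nnn$ contribute at most $E/2$. Lemma \ref{lem:centred} gives
$E/2\le C_0(MM')^\theta$, a contradiction.

For an arbitrary prime $\ppp\in\PPP$, summing Lemma \ref{lem:remove} over
$i,j$ with the help of \eqref{eq:CS} gives
$$
C(\PPP)\le\Big(1+10\sum_{n\ge1}2^{-(1-\theta)n}\Big)\,C(\PPP-\{\ppp\})\;.
$$
Applying this to the $\bigO(1)$ primes of norm at most $P_0$, we obtain
$C(\PPP)\ll1$ for every finite set $\PPP$.
\end{proof}

\section{Correlations of reduced fractions}\label{sec:variance}

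We now compute the correlations between two denominators, and deduce the
theorems of Section \ref{sec:results}. When $R=\FF_q[t]$, the computation has
a geometric meaning. The ball of radius $q^{-k}|Q|^{-2}$ around $A/Q$ is the
shadow, seen from $\infty$, of the Ford horoball at $A/Q$ in the Bruhat--Tits
tree, shrunk by $k$. The Ford horoballs at $A/Q$ and $A'/Q'$ are joined by a
common perpendicular of length $2\deg(AQ'-A'Q)$, and a correlation counts the
short ones among these perpendiculars. We carry out this count arithmetically.

Let $\kappa=q^{1-g}$, and let $\lambda$ be the Haar measure on $K_S$ giving
mass $1$ to $K_S/R$. Then $\lambda(B)=\kappa|B|$ for every box $B$. If $\fff$
is a nonzero fractional ideal, then $\fff\cap B$ is the Riemann--Roch space of
a divisor whose degree $d$ satisfies $q^d=|B|/\Nr\fff$. Its dimension is $0$
if $d<0$, at most $d+1$ if $d\ge0$, and equal to $d+1-g$ if $d>2g-2$. Hence,
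with a constant depending only on $q$ and $g$,
\begin{equation}\label{eq:RR}
\card\big((\fff\cap B)-\{0\}\big)=\kappa\,\frac{|B|}{\Nr\fff}
+\bigO\Big(\min\Big\{1,\frac{|B|}{\Nr\fff}\Big\}\Big)\;,
\end{equation}
and the left hand side vanishes if $|B|<\Nr\fff$.

For $\aaa\in\I$, consider the function on $K_S/R$ defined by
$$
f_\aaa(z)=\card\{x\in K:\den x=\aaa,\ z-x\in B_\aaa\}\;.
$$
Its mean is $m_\aaa=\kappa\,\varphi(\aaa)|B_\aaa|$. If $B_\aaa$ and $B_\bbb$
are nonempty, then $B_\aaa+B_\bbb$ and $B_\aaa\cap B_\bbb$ are boxes, and the
product of their measures is $\lambda(B_\aaa)\lambda(B_\bbb)$. Put
$$
D(\aaa,\bbb)=|B_\aaa+B_\bbb|\;\Nr(\aaa\cap\bbb)\;.
$$
The next result takes the place of the overlap estimate of Pollington and
Vaughan \cite{PV}.

\begin{proposition}\label{prop:overlap}
Let $\delta\in\,]0,1[$ and $D=D(\aaa,\bbb)$. If $D<1$, then
$\int f_\aaa f_\bbb\,d\lambda=m_\aaa\mathbf 1_{\aaa=\bbb}$. If $D\ge1$, then
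$$
\int_{K_S/R}f_\aaa f_\bbb\,d\lambda=m_\aaa\mathbf 1_{\aaa=\bbb}
+m_\aaa m_\bbb\Big(1+\bigO_{K,\delta}\big(D^{\delta-1}G(\aaa,\bbb)\big)\Big)\;.
$$
\end{proposition}

\begin{proof}
Let $B=B_\aaa+B_\bbb$ and $\mmm=\aaa\cap\bbb$. The set
$(x+B_\aaa)\cap(y+B_\bbb)$ is a coset of $B_\aaa\cap B_\bbb$ if $y-x\in B$,
and is empty otherwise. Therefore
$$
\int f_\aaa f_\bbb\,d\lambda=\lambda(B_\aaa\cap B_\bbb)\sum_{u\in\mmm^{-1}\cap B}w(u)\;,
$$
where $w(u)=\card\{x\in K/R:\den x=\aaa,\ \den(x+u)=\bbb\}$. The term $u=0$
contributes $m_\aaa\mathbf 1_{\aaa=\bbb}$. It is the only term when $D<1$.

The module $K/R$ is the direct sum of its primary components, so $w(u)$ is a
product of local factors $w_\ppp(u)$ over the primes $\ppp\mid\mmm$. Let
$P=\Nr\ppp$, $i=\nu_\ppp(\aaa)$ and $j=\nu_\ppp(\bbb)$. For $u\in\mmm^{-1}$,
let $e_\ppp(u)=1$ if $u\in\ppp\mmm^{-1}$, and $e_\ppp(u)=0$ otherwise. A
direct count gives
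$$
w_\ppp(u)=\begin{cases}
\varphi(\ppp^{\min\{i,j\}})\,(1-e_\ppp(u))&\text{if }i\ne j\;,\\
P^{i-1}(P-2+e_\ppp(u))&\text{if }i=j\;.\end{cases}
$$
In both cases, $w_\ppp(u)=\varphi(\ppp^i)\varphi(\ppp^j)P^{-\max\{i,j\}}
\big(a_\ppp+b_\ppp P\,e_\ppp(u)\big)$, with
$$
(a_\ppp,b_\ppp)=\begin{cases}
\big(\frac P{P-1},\,-\frac1{P-1}\big)&\text{if }i\ne j\;,\\[1mm]
\big(\frac{P(P-2)}{(P-1)^2},\,\frac1{(P-1)^2}\big)&\text{if }i=j\;.\end{cases}
$$
Note that $a_\ppp+b_\ppp=1$. For a squarefree divisor $\ddd$ of $\mmm$, put
$h(\ddd)=\prod_{\ppp\mid\ddd}b_\ppp\prod_{\ppp\mid\mmm,\,\ppp\nmid\ddd}a_\ppp$.
Then $\sum_\ddd h(\ddd)=1$ and
$$
w(u)=\frac{\varphi(\aaa)\varphi(\bbb)}{\Nr\mmm}
\sum_\ddd h(\ddd)\,\Nr\ddd\;\mathbf 1_{\ddd\mmm^{-1}}(u)\;.
$$
We have
$\lambda(B_\aaa\cap B_\bbb)\varphi(\aaa)\varphi(\bbb)/\Nr\mmm
=m_\aaa m_\bbb/(\kappa D)$. By \eqref{eq:RR} applied to the ideals
$\ddd\mmm^{-1}$, the terms $u\ne0$ thus contribute
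$$
\frac{m_\aaa m_\bbb}{\kappa D}
\Big(\kappa D+\bigO\Big(\sum_\ddd|h(\ddd)|\min\{\Nr\ddd,D\}\Big)\Big)\;.
$$
Since $\min\{\Nr\ddd,D\}\le D^\delta\Nr\ddd^{1-\delta}$, the last sum is at
most $D^\delta\prod_{\ppp\mid\mmm}(a_\ppp+|b_\ppp|P^{1-\delta})$. The factor
at $\ppp$ is at most $1+4P^{-\delta}$ if $i\ne j$, and at most
$1+4P^{-1-\delta}$ if $i=j$. So the product is
$\bigO_{K,\delta}(G(\aaa,\bbb))$.
\end{proof}

For a finite subset $\A$ of $\I$, put $m(\A)=\sum_{\aaa\in\A}m_\aaa$ and
$T_\A=\sum_{\aaa\in\A}(f_\aaa-m_\aaa)$.

\begin{theorem}\label{theo:variance}
For every $\eps\in\,]0,1[\,$, we have
$$
\int_{K_S/R}T_\A^{\,2}\,d\lambda\ll_{K,\eps}m(\A)+m(\A)^{1+\eps}\;.
$$
\end{theorem}

\begin{proof}
We may discard the ideals whose box is empty. Take $\theta=\frac{1+\eps}2$ and
$\delta=\frac\eps2$. For $k\in\NN$, apply Theorem \ref{theo:ideals} to the
function $\Delta=\Delta'$ equal to $2^{-k-1}|B_\aaa|$ on $\A$ and to zero
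elsewhere. As $|B_\aaa+B_\bbb|\ge\max\{|B_\aaa|,|B_\bbb|\}$, every pair in
$\A^2$ with $D(\aaa,\bbb)<2^{k+1}$ is linked. Hence
$$
\sum_{\substack{\aaa,\bbb\in\A\\D(\aaa,\bbb)<2^{k+1}}}
m_\aaa m_\bbb\,G(\aaa,\bbb)\ll2^{2k}\big(2^{-k}m(\A)\big)^{1+\eps}\;.
$$
Now expand $T_\A^{\,2}$ and use Proposition \ref{prop:overlap}. The terms
$m_\aaa\mathbf 1_{\aaa=\bbb}$ add up to $m(\A)$. Apart from these, the pairs
with $D<1$ contribute negatively, and those with $2^k\le D<2^{k+1}$ contribute
$$
\ll2^{k(\delta-1)}\,2^{k(1-\eps)}\,m(\A)^{1+\eps}=2^{-k\eps/2}\,m(\A)^{1+\eps}\;.
$$
It remains to sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:count}]
If $\Psi$ is bounded, then $\sum_\aaa f_\aaa$ is integrable, hence finite
almost everywhere. Otherwise we use the classical dyadic argument (see
\cite{Sch}), with some care because the $m_\aaa$ may be unbounded.

List the ideals with $m_\aaa>0$ as $\aaa_1,\aaa_2,\dots$ by nondecreasing
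norm, and let $\Psi_n=m_{\aaa_1}+\dots+m_{\aaa_n}$. For an interval $I$, let
$\A_I=\{\aaa_n:\Psi_n\in I\}$. When $I=\,]j-1,j]$, split $\A_I$ into the set
$\A'_I$ consisting of its first element (if any) and the rest $\A''_I$. Then
$m(\A''_I)<1$.

For an integer $r\ge1$, let $Z_r$ be the sum of the functions $T_\A^{\,2}$ over
the following sets $\A$:
\begin{itemize}
\item the sets $\A_I$ for the dyadic intervals
$I=\,]k2^s,(k+1)2^s]\subset\,]0,2^r]$, where $k,s\in\NN$;
\item the sets $\A'_I$ and $\A''_I$ for those of these intervals that have
length $1$.
\end{itemize}
All these sets lie in $\A_{]0,2^r]}$, whose mass is at most $2^r$, and each
ideal occurs at most $r+2$ times. Theorem \ref{theo:variance} gives
$\int Z_r\,d\lambda\ll(r+2)2^{r(1+\eps)}$. By Markov's inequality and the
Borel--Cantelli lemma, for almost every $z$ we have
$Z_r(z)\le2^{r(1+2\eps)}$ for all large $r$.

Let $n$ be large, with $\Psi_n\in I=\,]j-1,j]$ and $2^{r-1}<j\le2^r$. The set
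$\{\aaa_1,\dots,\aaa_n\}$ is the disjoint union of at most $r$ sets $\A_J$
with $J$ dyadic, of $\A'_I$, and of a subset $\mathscr B$ of $\A''_I$. The
functions $f_\aaa$ are nonnegative, so $-1\le T_{\mathscr B}\le T_{\A''_I}+1$.
Consequently
$$
|T_{\{\aaa_1,\dots,\aaa_n\}}(z)|\le(r+2)\,Z_r(z)^{1/2}+1\ll\Psi_n^{\frac12+2\eps}\;.
$$
For every large $X$, the difference $\mathscr N(z,X)-\Psi(X)$ equals
$T_{\{\aaa_1,\dots,\aaa_n\}}(z)$ for an $n$ with $\Psi_n=\Psi(X)$. We conclude
by letting $\eps$ run through a sequence tending to $0$.
\end{proof}

Assume from now on that $S=\{v\}$. A ball of radius $\varrho>0$ centred at
$0$, defined by a strict or a weak inequality, is a box $B$ with
$\varrho/q_v\le|B|\le\varrho$. A radius equal to zero only affects the
countably many points $z\in K$. Theorem \ref{theo:count} therefore shows that
\begin{equation}\label{eq:dichotomy}
W(\Delta)\text{ has full measure if }\sum_\aaa\varphi(\aaa)\Delta(\aaa)=+\infty,
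\text{ and measure zero otherwise},
\end{equation}
and the same holds with strict inequalities. Taking $R=\FF_q[t]$ and
$\Delta(QR)=\psi(Q)/|Q|$ proves Theorem \ref{theo:DS}.

\begin{proof}[Proof of Theorem \ref{theo:catlin}]
Let $\overline\Delta(\aaa)=\sup_{\bbb\subset\aaa}\Delta(\bbb)$. Suppose first
that there is a box $B$ with $\Delta(\aaa)\ge|B|$ for infinitely many $\aaa$.
Then the series diverges. When $\Nr\aaa$ is large, the Riemann--Roch theorem
gives $\card(\aaa^{-1}\cap B)=\lambda(B)\Nr\aaa$. The image of $B$ in
$K_v/\aaa^{-1}$ is then an open subgroup of full measure, so that
$\aaa^{-1}+B=K_v$. Hence $W'(\Delta)=K_v$.

Otherwise $\Delta$ tends to $0$, and the suprema are attained. Let
$z\notin K$. If $z\in W'(\Delta)$, the corresponding points $x\in\bbb^{-1}$
converge to $z$, so infinitely many of them are distinct. They satisfy
$\bbb\subset\den x$, and thus $z\in W(\overline\Delta)$. Conversely, if
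$|z-x|_v\le\overline\Delta(\den x)$, then $|z-x|_v\le\Delta(\bbb)$ for some
$\bbb$ with $x\in\bbb^{-1}$. Each $\bbb$ accounts for only finitely many $x$,
since $\bbb^{-1}$ is discrete. So $W'(\Delta)$ and $W(\overline\Delta)$ agree
outside $K$, and \eqref{eq:dichotomy} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hausdorff}]
Let $B$ be a box. It contains $\bigO_B(\varphi(\aaa))$ elements of denominator
$\aaa$. If the series converges, the obvious covers show that
$W(\Delta)\cap B$ has zero $s$-dimensional measure, for every $B$.

For the converse we use the mass transference principle
\cite[Theorem 3]{BV} in the following form. Let $Y$ be a compact metric space
in which the $1$-dimensional Hausdorff measure of small balls is comparable to
their radius. Let $y_n\in Y$, and let $r_n>0$ tend to $0$. If the limsup of
the balls of centre $y_n$ and radius $r_n^s$ has full $1$-dimensional measure,
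then the limsup of the balls of centre $y_n$ and radius $r_n$ has infinite
$s$-dimensional measure. Take $Y=B$, and as centres the points $x\in K\cap B$
with $\Delta(\den x)>0$, with radii $\Delta(\den x)$. If the series diverges,
the hypothesis holds by \eqref{eq:dichotomy} applied to $\Delta^s$.
\end{proof}

\end{document}
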